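\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\A^{\N}}
\newcommand{\Ret}{\mathcal{R}_\varphi}
\newcommand{\Mea}{\mathcal{M}_\varphi}
\newcommand{\Wai}{\mathcal{W}_\varphi}
\newcommand{\uRet}{\underline{\mathcal{R}}_\varphi}
\newcommand{\oRet}{\overline{\mathcal{R}}_\varphi}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the formula for the return-time $L^q$-spectrum of equilibrium states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
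\maketitle

\begin{abstract}
Let $\varphi$ be a potential of summable variation and zero pressure on the full shift over a finite alphabet, and let $\mu_\varphi$ be its equilibrium state. Write $R_n(x)$ for the first time at which the initial $n$-block of $x$ occurs again. Abadi, Amorim, Chazottes and Gallo showed that, for every $q\in\R$,
\[
\lim_n\frac1n\log\int R_n^q\dd\mu_\varphi
=\max\Big\{P((1-q)\varphi),\ \sup_\eta\int\varphi\dd\eta\Big\},
\]
where $P$ is the pressure and $\eta$ ranges over the invariant probability measures. Their proof rests on a sharp exponential approximation of the law of return times. A later and more general proof, by Cuneo and Raqu\'epas, goes through a full large deviation principle. We give a short proof that needs neither. It uses the Gibbs property, Kac's lemma and the Cauchy--Schwarz inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

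Let $\A$ be a finite alphabet and $\theta$ the shift on $\X$. The return time $R_n(x)$ is the number of shifts needed to bring $x$ back to its own cylinder $[x_0^{n-1}]$. Under an ergodic measure, $\frac1n\log R_n$ tends almost surely to the entropy \cite{OW}. The moments of $R_n$ are more delicate, because they are sensitive to atypical cylinders and to unusually early returns.

This note is about the following theorem of Abadi, Amorim, Chazottes and Gallo \cite{AACG}. If $\mu_\varphi$ is the equilibrium state of a potential $\varphi$ with summable variation and $P(\varphi)=0$, then
\[
\Ret(q):=\lim_n\frac1n\log\int R_n^q\dd\mu_\varphi=
\begin{cases}
P((1-q)\varphi)&\text{if } q\ge q_\varphi^*,\\
\sup_\eta\int\varphi\dd\eta&\text{if } q<q_\varphi^*.
\end{cases}
\]
Here $q_\varphi^*$ is the point where the two expressions agree. It lies in $]-1,0[$, except for the measure of maximal entropy, for which it equals $-1$. We give an elementary proof of the whole statement. The part that concerns recurrence consists of the two lemmas of Section~\ref{sec:aux}.

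\paragraph{Earlier proofs.}
The range $q\ge0$ was first treated by Chazottes and Ugalde \cite{CU}, who also computed the corresponding spectrum for waiting times. They integrate an exponential approximation of the law of $R_n$ on each cylinder. The proof in \cite{AACG} does the same for $q>0$. It imports from \cite{AAG} an approximation with error term for $\psi$-mixing measures, together with a uniform lower bound on the `potential well', which is the conditional probability of not returning at the earliest possible time. For $q<0$ it relies on an analysis of that earliest time, cylinder by cylinder.

Cuneo and Raqu\'epas \cite[Theorem C]{CR} obtain the formula for a much larger class of measures, defined by decoupling conditions. They first prove the full large deviation principle for $\frac1n\log R_n$, starting from the one for $-\frac1n\log\mu([x_0^{n-1}])$, and then apply a version of Varadhan's lemma. Their result says considerably more than the theorem above, and we do not reprove it.

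\paragraph{Outline of the argument.}
On a cylinder $[A]$ of length $n$, put $Y=\mu_\varphi([A])R_n$. Factors that are polynomial in $n$ do not affect the spectrum, so crude bounds on $Y$ are enough. Looking for $A$ only at multiples of $n$ bounds every positive moment of $Y$ by a power of $n$. Kac's lemma says that $Y$ has mean one, so the Cauchy--Schwarz inequality
\[
1=(\E_A Y)^2\le \E_A[Y^q]\ \E_A[Y^{2-q}]
\]
turns these upper bounds into lower bounds. This line replaces the lower half of the exponential approximation and the bound on the potential well. It holds for every word $A$, whatever its self-overlaps.

For $-1<q<0$, a union bound controls the returns that occur at time $n$ or later. The remaining event $\{R_n<n\}$ is estimated globally, without conditioning on $A$, and it produces the flat part of the spectrum. The range $q\le-1$ then follows by monotonicity.

\paragraph{Sources of the ideas.}
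Block decompositions and union bounds are standard tools for recurrence times; see for instance \cite{K}. In \cite{CR}, decoupling inequalities and a comparison with geometric laws already take the place of exponential approximations. Mantica \cite{M} combined Kac's lemma with H\"older's inequality to obtain one-sided bounds for all ergodic measures. In our notation these are lower bounds for $q\le0$ and $q\ge1$, and an upper bound for $0\le q\le1$. Bounding a low moment from below by means of a high one is a classical device, familiar from Khintchine's inequality. Lemma~\ref{lem:overlap} is known from \cite{CR}, and its two ideas, counting periodic words and repeating a most likely word, are already in \cite{AACG}. Our contribution is the observation that these simple estimates determine the entire spectrum directly.

\paragraph{Plan of the paper.}
Section~\ref{sec:setting} fixes the notation and lists the classical facts that we use. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. An appendix recalls where the Gibbs property comes from. No result of \cite{AACG,AAG,CR} is used.

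\section{Setting and definitions}\label{sec:setting}

\subsection{Words, pressure and equilibrium states}

\paragraph{Notation.}
We assume $|\A|\ge2$ and let $\N=\{0,1,\dots\}$. For $x\in\X$ we write $x_i^j=x_i\cdots x_j$. A word $A\in\A^n$ defines the cylinder $[A]=\{x:x_0^{n-1}=A\}$, whose measure we denote by $\mu(A)$. Concatenation is written $AB$. The set of $\theta$-invariant probability measures is $\mathscr{M}_\theta$, and $h(\eta)$ is the entropy of $\eta\in\mathscr{M}_\theta$. A potential $\varphi:\X\to\R$ has summable variation if
\[
\sum_{n\ge1}\var_n(\varphi)<\infty,\qquad
\var_n(\varphi)=\sup\{|\varphi(x)-\varphi(y)|:x_0^{n-1}=y_0^{n-1}\}.
\]
With $S_n\varphi=\sum_{k=0}^{n-1}\varphi\circ\theta^k$, the pressure is
\begin{equation}\label{eq:pressure}
P(\varphi)=\lim_n\frac1n\log\sum_{A\in\A^n}\sup_{[A]}\e^{S_n\varphi}
=\sup_{\eta\in\mathscr{M}_\theta}\Big\{h(\eta)+\int\varphi\dd\eta\Big\}.
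\end{equation}
The second equality is the variational principle, and a maximizing $\eta$ is called an equilibrium state.

\paragraph{Classical facts.}
For $\varphi$ of summable variation, the following hold (see \cite{W} and Appendix~\ref{app}).
\begin{itemize}
\item There is exactly one equilibrium state $\mu_\varphi$, and it is ergodic.
\item (Gibbs property.) There is $C\ge1$ such that, for all $n\ge1$, $A\in\A^n$ and $x\in[A]$,
\begin{equation}\label{eq:gibbs}
C^{-1}\le\frac{\mu_\varphi(A)}{\exp(S_n\varphi(x)-nP(\varphi))}\le C.
\end{equation}
\item $\mu_\varphi$ is the measure of maximal entropy, that is, the uniform product measure, if and only if $\varphi-P(\varphi)=u-u\circ\theta-\log|\A|$ for a continuous $u$.
\end{itemize}

From now on $\varphi$ has summable variation, $P(\varphi)=0$, and $\mu=\mu_\varphi$.\footnote{Zero pressure is achieved by subtracting a constant. In \cite{AACG} a coboundary is also added, to make $\varphi$ negative. This changes none of $\mu_\varphi$, $P(\beta\varphi)$ and $\int\varphi\dd\eta$, and we do not need it.}

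Applying \eqref{eq:gibbs} to $AB$, $A$ and $B$ shows that $\mu(AB)/(\mu(A)\mu(B))$ lies between $D^{-1}$ and $D$, where $D=C^3$. Summing over $A$, we get
\begin{equation}\label{eq:qb}
D^{-1}\mu(F)\mu(B)\le\mu\big(F\cap\theta^{-k}[B]\big)\le D\,\mu(F)\mu(B)
\end{equation}
for every word $B$, every $k\ge1$ and every union $F$ of cylinders of length $k$.

\subsection{Recurrence times and their spectra}

For $A\in\A^n$ let $T_A(x)=\inf\{k\ge1:\theta^kx\in[A]\}$. The return time and the waiting time are
\[
R_n(x)=T_{x_0^{n-1}}(x),\qquad W_n(x,y)=T_{x_0^{n-1}}(y).
\]
We write $\mu_A$ for $\mu$ conditioned on $[A]$, and $\E_A$ for the corresponding expectation. Since $\mu$ is ergodic, Kac's lemma \cite{Kac} gives
\begin{equation}\label{eq:kac}
\E_A[R_n]=1/\mu(A).
\end{equation}

Let $\uRet(q)$ and $\oRet(q)$ be the lower and upper limits of $\frac1n\log\int R_n^q\dd\mu$. When they agree, their common value is denoted by $\Ret(q)$. The waiting-time spectrum $\Wai(q)$ is defined in the same way from $\int W_n^q\dd(\mu\otimes\mu)$. Finally, set
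\[
Z_n(q)=\sum_{A\in\A^n}\mu(A)^{1-q}.
\]
By \eqref{eq:pressure} and \eqref{eq:gibbs},
\begin{equation}\label{eq:M}
\Mea(q):=\lim_n\frac1n\log Z_n(q)=P((1-q)\varphi).
\end{equation}
This function is finite and convex on $\R$, hence continuous, and $\Mea(0)=0$.

\section{Main results}\label{sec:results}

\subsection{The critical level and the critical exponent}

The first two statements describe the constants in the formula. Let
\[
\gamma_\varphi^+=\sup_{\eta\in\mathscr{M}_\theta}\int\varphi\dd\eta,
\qquad m_n=\max_{A\in\A^n}\mu(A).
\]

\begin{prop}\label{prop:gamma}
We have $\lim_n\frac1n\log m_n=\gamma_\varphi^+<0$.
\end{prop}

\begin{prop}\label{prop:qstar}
The function $\Mea$ is strictly increasing. It takes the value $\gamma_\varphi^+$ at a single point $q_\varphi^*$, and $-1\le q_\varphi^*<0$. The equality $q_\varphi^*=-1$ holds if and only if $\mu_\varphi$ is the measure of maximal entropy.
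\end{prop}

\subsection{The return-time spectrum}

The next two theorems are the main results of \cite{AACG}.

\begin{theo}[Return-time $L^q$-spectrum]\label{theo:main}
Let $\varphi$ have summable variation and $P(\varphi)=0$. Then $\Ret(q)$ exists for every $q\in\R$, and
\[
\Ret(q)=\max\{\Mea(q),\gamma_\varphi^+\}=
\begin{cases}
P((1-q)\varphi)&\text{if } q\ge q_\varphi^*,\\
\sup_{\eta\in\mathscr{M}_\theta}\int\varphi\dd\eta&\text{if } q<q_\varphi^*.
\end{cases}
\]
\end{theo}

\begin{theo}[Comparison with waiting times]\label{theo:wait}
The functions $\Ret$ and $\Wai$ are equal if and only if $\mu_\varphi$ is the measure of maximal entropy. In that case both are $q\mapsto\max\{q,-1\}\log|\A|$.
\end{theo}

For example, for a product measure with positive weights $(p_a)_{a\in\A}$, Theorem~\ref{theo:main} reads
\[
\Ret(q)=\log\max\Big\{\sum_a p_a^{1-q},\ \max_a p_a\Big\}.
\]

\section{Proofs}\label{sec:proofs}

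\subsection{Proof of Proposition \ref{prop:gamma}}

Let $A\in\A^n$ and $x=AAA\cdots$. The measure $\frac1n\sum_{k<n}\delta_{\theta^kx}$ is invariant, so $S_n\varphi(x)\le n\gamma_\varphi^+$. By \eqref{eq:gibbs}, $m_n\le C\e^{n\gamma_\varphi^+}$. Conversely, \eqref{eq:gibbs} gives $S_n\varphi\le\log(Cm_n)$ everywhere. Integrating against an arbitrary $\eta\in\mathscr{M}_\theta$ yields $n\gamma_\varphi^+\le\log(Cm_n)$. This proves the convergence.

Let $\delta=\min_{b\in\A}\mu(b)/D>0$. For a word $A$ and distinct letters $a,b$, \eqref{eq:qb} gives $\mu(Aa)\le\mu(A)-\mu(Ab)\le(1-\delta)\mu(A)$. Hence $\gamma_\varphi^+\le\log(1-\delta)<0$. \qed

\subsection{Proof of Proposition \ref{prop:qstar}}

For $q<r$ we have $Z_n(q)\le m_n^{r-q}Z_n(r)$, and so
\[
\Mea(q)\le\Mea(r)+(r-q)\gamma_\varphi^+.
\]
Thus $\Mea$ is strictly increasing. Taking $q=-1$ and $r=0$ gives
\begin{equation}\label{eq:minus1}
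\Mea(-1)\le\gamma_\varphi^+<0=\Mea(0).
\end{equation}
By continuity, $q_\varphi^*$ exists and belongs to $[-1,0[$.

If $\mu$ is the uniform product measure, then $\Mea(q)=q\log|\A|$ and $\gamma_\varphi^+=-\log|\A|$, so $q_\varphi^*=-1$. Conversely, suppose that $q_\varphi^*=-1$ and let $\nu=\mu_{2\varphi}$. Then
\[
\gamma_\varphi^+=P(2\varphi)=\Big(h(\nu)+\int\varphi\dd\nu\Big)+\int\varphi\dd\nu.
\]
The bracket is at most $P(\varphi)=0$ and the last term is at most $\gamma_\varphi^+$. So the bracket vanishes, and $\nu=\mu$ by uniqueness of the equilibrium state. Now apply \eqref{eq:gibbs} to both $\varphi$ and $2\varphi$. Up to bounded factors, $\mu(A)$ equals both $\e^{S_n\varphi(x)}$ and $\e^{2S_n\varphi(x)-n\gamma_\varphi^+}$, and therefore it equals $\e^{n\gamma_\varphi^+}$. All cylinders of length $n$ thus have uniformly comparable measures, which forces $h(\mu)=\log|\A|$. \qed

\subsection{Two lemmas on return times}\label{sec:aux}

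\subsubsection{Moments on a single cylinder}

For $A\in\A^n$, consider the random variable $Y=\mu(A)R_n$ under $\mu_A$. Then
\begin{equation}\label{eq:decomp}
\int R_n^q\dd\mu=\sum_{A\in\A^n}\mu(A)^{1-q}\,\E_A[Y^q].
\end{equation}

\begin{lemma}\label{lem:moments}
There are constants $K_q\in\,]0,\infty[$, independent of $n$ and $A$, such that:
\begin{enumerate}
\item[\textup{(a)}] $\E_A[Y^q]\le K_q\,n^q$ for $q\ge0$;
\item[\textup{(b)}] $\E_A[Y^q]\ge1$ for $q\ge1$, and $\E_A[Y^q]\ge K_{2-q}^{-1}\,n^{q-2}$ for $q<1$;
\item[\textup{(c)}] $\E_A[Y^q\,\mathbf{1}_{\{R_n\ge n\}}]\le K_q$ for $-1<q<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $p=\mu(A)/D$, $F_0=[A]$ and $F_j=F_{j-1}\setminus\theta^{-jn}[A]$. The set $F_{j-1}$ is a union of cylinders of length $jn$, so \eqref{eq:qb} gives $\mu(F_j)\le(1-p)\mu(F_{j-1})$. Since $[A]\cap\{R_n>jn\}\subset F_j$, it follows that $\mu_A(R_n>jn)\le\e^{-pj}$. For $t>0$, the choice $j=\lfloor t/p\rfloor$ gives
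\[
\mu_A(Y>Dnt)=\mu_A(R_n>nt/p)\le\e^{p-t}\le\e^{1-t}.
\]
Integrating against $qt^{q-1}\dd t$ proves (a) with $K_q=\e\,\Gamma(q+1)D^q$. (The case $q=0$ is trivial.)

(b) By \eqref{eq:kac}, $\E_A[Y]=1$. For $q\ge1$, use Jensen's inequality. For $q<1$, the Cauchy--Schwarz inequality and (a) give
\[
1=\big(\E_A[Y^{q/2}\,Y^{1-q/2}]\big)^2\le\E_A[Y^q]\ \E_A[Y^{2-q}]\le\E_A[Y^q]\ K_{2-q}\,n^{2-q}.
\]

(c) For $k\ge n$, the set $[A]$ is a union of cylinders of length $k$. So \eqref{eq:qb} gives $\mu_A(R_n=k)\le\mu_A(\theta^{-k}[A])\le D\mu(A)$. Summing over $n\le k\le t/\mu(A)$, we find $\mu_A(Y\le t,\ R_n\ge n)\le Dt$. Hence
\[
\E_A[Y^q\,\mathbf{1}_{\{R_n\ge n\}}]
=\int_0^\infty\mu_A(Y<s^{1/q},\ R_n\ge n)\dd s
\le1+D\int_1^\infty s^{1/q}\dd s.
\]
The last integral is finite because $1/q<-1$.
\end{proof}

\subsubsection{Overlapping returns}

\begin{lemma}\label{lem:overlap}
We have $\lim_n\frac1n\log\mu(R_n<n)=\gamma_\varphi^+$.
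\end{lemma}

\begin{proof}
If $R_n(x)=k$, then $x_{i+k}=x_i$ for $0\le i<n$. So $x$ begins with $BB'$, where $B=x_0^{k-1}$ and $B'$ consists of the first $n$ letters of $BBB\cdots$. As $B'$ is determined by $B$, \eqref{eq:qb} gives
\[
\mu(R_n=k)\le\sum_{B\in\A^k}\mu(BB')\le Dm_n\sum_{B\in\A^k}\mu(B)=Dm_n.
\]
Thus $\mu(R_n<n)\le Dnm_n$, and the upper bound follows from Proposition~\ref{prop:gamma}.

For the lower bound, fix $\ell\ge1$ and a word $B\in\A^\ell$ with $\mu(B)=m_\ell$. Let $n>\ell$ and $j=\lceil n/\ell\rceil+1$. Every sequence that begins with $j$ copies of $B$ satisfies $R_n\le\ell<n$. By \eqref{eq:qb}, $\mu(R_n<n)\ge(m_\ell/D)^j$, so
\[
\liminf_n\frac1n\log\mu(R_n<n)\ge\frac1\ell\log\frac{m_\ell}{D}.
\]
By Proposition~\ref{prop:gamma}, the right-hand side tends to $\gamma_\varphi^+$ as $\ell\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

By Proposition~\ref{prop:qstar}, the two expressions in the statement agree, so it suffices to prove that $\Ret(q)=\max\{\Mea(q),\gamma_\varphi^+\}$.

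\paragraph{Lower bound.}
By \eqref{eq:M}, \eqref{eq:decomp} and Lemma~\ref{lem:moments}(b), $\uRet(q)\ge\Mea(q)$ for every $q$. Moreover $\int R_n^q\dd\mu\ge n^{-|q|}\mu(R_n<n)$, so $\uRet(q)\ge\gamma_\varphi^+$ by Lemma~\ref{lem:overlap}.

\paragraph{Upper bound for $q\ge0$.}
By \eqref{eq:decomp} and Lemma~\ref{lem:moments}(a), $\int R_n^q\dd\mu\le K_qn^qZ_n(q)$. Hence $\oRet(q)\le\Mea(q)$.

\paragraph{Upper bound for $-1<q<0$.}
On $\{R_n<n\}$ we use $R_n^q\le1$. On the complement we decompose as in \eqref{eq:decomp} and use Lemma~\ref{lem:moments}(c). This gives
\[
\int R_n^q\dd\mu\le\mu(R_n<n)+K_qZ_n(q).
\]
By Lemma~\ref{lem:overlap}, $\oRet(q)\le\max\{\Mea(q),\gamma_\varphi^+\}$.

\paragraph{Upper bound for $q\le-1$.}
For $-1<r<0$ we have $R_n^q\le R_n^r$, so $\oRet(q)\le\max\{\Mea(r),\gamma_\varphi^+\}$. Let $r\downarrow-1$. By continuity of $\Mea$ and \eqref{eq:minus1}, $\oRet(q)\le\gamma_\varphi^+$. \qed

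\subsection{Proof of Theorem \ref{theo:wait}}

Chazottes and Ugalde \cite{CU} proved that
\begin{equation}\label{eq:W}
\Wai(q)=\max\{\Mea(q),\Mea(-1)\},\qquad q\in\R.
\end{equation}
Comparing with Theorem~\ref{theo:main} and using \eqref{eq:minus1}, we see that $\Ret=\Wai$ if and only if $\gamma_\varphi^+=\Mea(-1)$, that is, $q_\varphi^*=-1$. By Proposition~\ref{prop:qstar} this characterizes the measure of maximal entropy, for which $\Mea(q)=q\log|\A|$. \qed

\begin{remark}
Formula \eqref{eq:W} also follows from the proof of Lemma~\ref{lem:moments}. Take $Y=\mu(A)T_A$, now under $\mu$, so that
\[
\int W_n^q\dd(\mu\otimes\mu)=\sum_{A\in\A^n}\mu(A)^{1-q}\int Y^q\dd\mu.
\]
Part (a) holds with the same proof, starting from $F_0=\X$. Invariance and a union bound give $\mu(Y\le t)\le t$. This yields (c) without the indicator. It also yields $\int Y\dd\mu\ge\frac12\mu(Y>\frac12)\ge\frac14$, which replaces Kac's lemma in (b) at the cost of a constant. Hence $\Wai=\Mea$ on $]-1,\infty[$. For $q\le-1$, the upper bound $\Mea(-1)$ follows by monotonicity as above. The lower bound follows from $(\mu\otimes\mu)(W_n=1)=Z_n(-1)$.
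\end{remark}

\appendix

\section{On the classical facts of Section \ref{sec:setting}}\label{app}

The three facts come from Ruelle's operator theorem, in the following form due to Walters \cite[Section 3]{W}. A potential $\varphi$ of summable variation has a unique equilibrium state $\mu$, which is ergodic. Moreover, there is a continuous function $u$ such that $\bar\varphi=\varphi-P(\varphi)-u+u\circ\theta$ satisfies
\[
\int f\dd\mu=\int\sum_{a\in\A}\e^{\bar\varphi(ay)}f(ay)\dd\mu(y)
\qquad\text{for every continuous } f.
\]

Iterating this identity gives $\mu(A)=\int\e^{S_n\bar\varphi(Ay)}\dd\mu(y)$ for $A\in\A^n$. For $x\in[A]$, the exponent differs from $S_n\varphi(x)-nP(\varphi)$ by at most $2\|u\|_\infty+\sum_{k\ge1}\var_k(\varphi)$. This is \eqref{eq:gibbs}.

If $\mu$ is the uniform product measure, take $f=\mathbf{1}_{[aB]}$. The identity then says that $y\mapsto\e^{\bar\varphi(ay)}$ has average $1/|\A|$ on every cylinder $[B]$. By continuity $\bar\varphi=-\log|\A|$, so $\varphi-P(\varphi)=u-u\circ\theta-\log|\A|$. Conversely, for a potential of this form $\int\varphi\dd\eta$ does not depend on $\eta\in\mathscr{M}_\theta$, so its equilibrium state maximizes the entropy.

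\end{document}
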